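\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\PN}{\PP^N}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wt}{\widetilde}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\tp}{{}^{t}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\title{On chains of contact loci of higher Gauss maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
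\subjclass[2020]{14N05}
\keywords{higher Gauss map, chain of contact loci, singular projective variety, dual defect}

\begin{document}

\begin{abstract}
  Let $X \subset \PN$ be an $n$-dimensional projective variety in characteristic zero,
  with arbitrary singularities.
  We prove that, for $m < N - 2\log_2 n$,
  all chains of contact loci of general tangent $m$-planes starting from a general point of $X$
  stay in a single linear variety contained in $X$.
  The term $2\log_2 n$ is optimal up to a factor of $4$.
  We also prove that $n \geq \binom{2j+1}{j}$ with $j = N-m$
  if $X$ is not linear and the contact loci through a general point span the tangent space.
  This is sharp for every even $j$,
  and the series of extremal examples begins with the spinor tenfold.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero.
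Consider an irreducible projective variety $X \subset \PN$ of dimension $n \geq 1$,
and fix $m$ with $n \leq m < N$.
Following F.~L.~Zak \cite[I, \S 2]{Zak}, the projection
\[
\gamma_m : \overline{\{\, (M,x) \in \Gr(m,\PN) \times X^{sm} \mid \TT_xX \subset M \,\}}
\longrightarrow \Gr(m,\PN)
\]
is called the \emph{$m$-th Gauss map}.
Here $\TT_xX$ denotes the embedded tangent space at a point $x$ of the smooth locus $X^{sm}$.
A general fiber of $\gamma_m$ is identified with the subvariety of $X$
along which a general tangent $m$-plane touches $X$.
We call it a \emph{general $m$-th contact locus}.
For $m = n$ it is a fiber of the ordinary Gauss map,
and for $m = N-1$ its dimension is the dual defect of $X$.

The basic fact about a general contact locus is that it is a linear variety.
For $m=n$ this is due to P.~Griffiths and J.~Harris \cite{GH} and to Zak \cite{Zak},
and for arbitrary $m$ to S.~L.~Kleiman and R.~Piene \cite[pp.~108--109]{KP}.
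K.~Furukawa and A.~Ito \cite[Theorem~1.1]{FI} extended it to separable $\gamma_m$ in any characteristic.

For $m = n$, one contact locus passes through a general point,
so that linearity describes the whole equivalence relation defined by the contact loci.
For $m > n$, a general point may lie on a family of contact loci.
One can then move along a contact locus, switch to another one, and continue.
Linearity of each step says nothing about where such a \emph{chain} ends.
For instance, for $m = N-2$, chains connect two general points of the spinor tenfold in $\PP^{15}$.

Our main result is that, except for the last $2\log_2 n$ Gauss maps,
chains of any length remain in one linear subvariety of $X$.
No assumption is made on the singularities.

\begin{thm}\label{thm:main}
  Let $X \subset \PN$ be a projective variety of dimension $n$, and assume
  \[
  n \leq m < N - 2\log_2 n .
  \]
  Then there are an integer $d \geq 0$ and a rational map $\Lambda : X \dashrightarrow \Gr(d,\PN)$ such that
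  \begin{enumerate}
  \item $\Lambda$ is constant on a general $m$-th contact locus;
  \item $x \in \Lambda(x) \subset X$ for general $x \in X$.
  \end{enumerate}
  Thus all chains of general $m$-th contact loci starting from a general point $x$
  lie in the linear subvariety $\Lambda(x)$ of $X$.
\end{thm}

In a chain, each switch is understood to take place at a general point of the preceding contact locus.
Theorem~\ref{thm:main} has the following consequence.

\begin{cor}\label{cor:connected}
  Assume that $X$ is not linear and that two general points of $X$
  are joined by a chain of general $m$-th contact loci.
  Then $n \geq 2^{(N-m)/2}$.
\end{cor}

The exponential growth is of the right order.
For every even $j = N-m$ there is a variety as in Corollary~\ref{cor:connected}
with $n = \binom{2j+1}{j} < 4^{j}$; see Example~\ref{ex:wedge}.
In particular, Theorem~\ref{thm:main} becomes false if $2\log_2 n$ is replaced by $\frac12 \log_2 n$.

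\medskip

For general $x \in X$, let $S_m(x) \subset \TT_xX$ be the linear span
of the general $m$-th contact loci through $x$.
When this span is the whole tangent space, we obtain a sharp inequality.

\begin{thm}\label{thm:sharp}
  Let $X \subset \PN$ be a non-linear projective variety of dimension $n$,
  let $n \leq m < N$, and set $j = N-m$.
  If $S_m(x) = \TT_xX$ for general $x \in X$, then
  \[
  n \geq \binom{2j+1}{j}.
  \]
  If equality holds, then $j$ is even, and the second fundamental form at a general point,
  with target the span of its values, is isomorphic to the exterior product
  $\ext^j U \times \ext^j U \to \ext^{2j} U$ for a vector space $U$ of dimension $2j+1$.
  Equality occurs for every even $j$.
\end{thm}

Earlier structure theorems for degenerate higher Gauss maps mainly concern smooth varieties.
Furukawa and Ito \cite[Theorem~1.2]{FI} showed that, in codimension at least $3$,
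the Segre variety $\PP^1 \times \PP^{n-1}$ is the only smooth non-degenerate variety
with non-birational $\gamma_{n+1}$.
For $m = N-1$, L.~Ein \cite{Ein} classified smooth varieties
having the same dimension as their duals when $n \leq 2N/3$,
and T.~Fedorov \cite{Fedorov} recently completed the classification of smooth varieties with smooth duals.
M.~C.~Beltrametti, M.~L.~Fania and A.~J.~Sommese \cite{BFS}
contracted the contact loci of a smooth dual defective variety by a Fano fibration.
These arguments use the theorem on tangencies for smooth varieties,
the normal bundle of a contact locus, or the Barth--Larsen theorem,
and they do not apply to varieties with arbitrary singularities.
Indeed, by biduality,
every variety of codimension at least $2$ is the dual of a variety with degenerate $\gamma_{N-1}$.
Theorem~\ref{thm:main} shows that a strong restriction reappears
as soon as $N-m$ exceeds $2\log_2 n$.

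We note what is not proved here.
The general fiber of $\Lambda$ through $x$ is contained in $\Lambda(x)$,
but we prove that $\Lambda$ can be chosen with the two equal, so that $X$ is birationally a scroll,
only under the additional hypothesis of Corollary~\ref{cor:scroll}.
We do not determine the best constant between $\frac12$ and $2$,
and we do not treat positive characteristic.

\medskip

The plan of the paper is as follows.
In \S 2, we describe the contact loci as common kernels of Hessian matrices.
In \S 3, we prove an exponential lower bound for the rank of certain multilinear maps,
by uncrossing intervals in an extremal configuration.
In \S 4, we express the obstructions to Theorem~\ref{thm:main} as multilinear maps of this kind
and of rank at most $n$, and so obtain the theorem.
In \S 5, we prove Theorem~\ref{thm:sharp} and give the extremal examples.

\section{Contact loci and kernels of Hessian matrices}

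Set $c = N-n$ and $F = k(X)$.
Choose affine coordinates $(z_1,\dots,z_n,w_1,\dots,w_c)$ on $\PN$
such that $z_1,\dots,z_n$ restrict to a transcendence basis of $F$.
Let $f \in F^c$ be the restriction of $(w_1,\dots,w_c)$,
and put $\bx = (z,f) \in F^N$.
The derivations $\partial_i = \partial/\partial z_i$ extend uniquely to commuting derivations of $F$.

For $u,v \in F^n$, we write
\[
\partial_u = \sum_i u_i \partial_i, \qquad
\wt{u} = \partial_u \bx = (u, \partial_u f), \qquad
\II(u,v) = \sum_{i,l} u_i v_l \, \partial_i\partial_l f \in F^c ,
\]
where derivations act on vectors entrywise.
Thus $\wt{u}$ is a rational vector field on $X$, and $\II$ is the second fundamental form.
Since the characteristic is zero, $\II = 0$ holds only if $X$ is linear.
We have
\begin{equation}\label{eq:gauss}
  \partial_u \wt{v} = \wt{\partial_u v} + (0, \II(u,v)),
  \qquad
  \partial_u\partial_v - \partial_v\partial_u = \partial_{[u,v]},
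\end{equation}
where $[u,v] = \partial_u v - \partial_v u$.
For a vector $\eta$ with $c$ entries, we write $q_\eta = \eta \cdot \II$.
This is a symmetric bilinear form.

\subsection{Generic tangent hyperplanes}

We need to handle many general tangent hyperplanes at once, and so we adjoin indeterminates.

\begin{defn}
  Let $\cH$ be a countably infinite set of vectors $\eta = (\eta_1,\dots,\eta_c)$,
  all of whose entries are independent indeterminates over $F$.
  We call the elements of $\cH$ \emph{labels}.
  Let $F'$ be the field generated over $F$ by the entries of all labels.
  We extend $\partial_i$ to $F'$ by $\partial_i \eta_l = 0$, and use the above notation also over $F'$.
  For a non-empty finite subset $I \subset \cH$, set
  \[
  K_I = \{\, v \in F'^{\,n} \mid q_\eta(v,-) = 0 \text{ for all } \eta \in I \,\}.
  \]
  For $1 \leq j \leq c$, set $P_j = \sum_{|I| = j} K_I$.
\end{defn}

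Every permutation $g$ of $\cH$ induces an automorphism of $F'$ over $F$
which commutes with the $\partial_i$, and $g(K_I) = K_{g(I)}$.
The common fixed field of these automorphisms is $F$,
because an element of $F'$ involves only finitely many labels.
Hence \emph{a subspace of $F'^{\,n}$ which is stable under all permutations is defined over $F$}:
the entries of its reduced row echelon basis are fixed.
This applies to $P_j$.

Moreover, for every finite subset $Z \subset \cH$, we have
\begin{equation}\label{eq:avoid}
  P_j = \sum_{|I| = j,\ I \cap Z = \emptyset} K_I .
\end{equation}
Indeed, finitely many $K_I$ span $P_j$, and a permutation moves all their labels out of $Z$.

The next lemma is the classical infinitesimal form of the linearity of contact loci (cf.\ \cite{GH}).

\begin{lem}\label{lem:kernel}
  Let $I \subset \cH$ be non-empty and finite, and let $u,v \in K_I$.
  Then $\II(u,v) = 0$ and $\partial_u v \in K_I$.
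\end{lem}

\begin{proof}
  Take $\eta \in I$, and let $H$ be the Hessian matrix of $\eta \cdot f$, that is, the matrix of $q_\eta$.
  Let $D$ be any derivation of $F'$.
  Differentiating $Hv = 0$ and multiplying by $\tp u$, we get
  \[
  \tp u \,(DH)\, v = - \tp u \, H \,(Dv) = 0 .
  \]
  For $D = \partial/\partial \eta_l$, this says that the $l$-th entry of $\II(u,v)$ vanishes.
  For $D = \partial_i$, by the symmetry of third derivatives,
  it says that the $i$-th entry of $(\partial_u H)v$ vanishes.
  Hence $H\,\partial_u v = -(\partial_u H) v = 0$.
\end{proof}

\subsection{Relation with the $m$-th Gauss map}

Set $j = N-m$ and let $x \in X$ be general.
The $m$-planes containing $\TT_xX$ correspond to the $j$-dimensional subspaces $A \subset k^c$.
The plane corresponding to $A$ has the equations
\[
\eta \cdot \Bigl( w - f(x) - \sum_i (z_i - z_i(x))\,\partial_i f(x) \Bigr) = 0
\qquad (\eta \in A).
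\]
The subspace $A$ is recovered from the plane as the space of coefficients of $w$.
For fixed $\eta$, the remaining coefficients have derivative zero along a tangent vector $v$
if and only if $q_\eta(v,-) = 0$ at $x$.
Hence the tangent space of the fiber of $\gamma_m$ at $(A,x)$ is identified with
the common kernel of the forms $q_\eta$, $\eta \in A$, at $x$.

By generic smoothness, $K_I$ with $|I| = j$ is therefore the tangent space
of the generic $m$-th contact locus.
Since this locus is linear, we obtain
\begin{equation}\label{eq:span}
  S_m(x) = \overline{x + \wt{P_j}(x)} \qquad \text{for general } x \in X .
\end{equation}
Here, for a subspace $W$ defined over $F$, we write $\wt{W} = \{\wt{u} \mid u \in W\}$
and denote by $\wt{W}(x) \subset k^N$ its value at $x$.
It also follows that \emph{a rational function on $X$ which is killed by $\partial_p$ for all $p \in P_j$
is constant on a general $m$-th contact locus}.

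\section{A lower bound for multilinear maps}

This section is independent of the geometry.
Let $\cH$ be any infinite set of labels, and fix integers $j \geq a \geq 1$ and $r \geq 1$.
For integers $s \leq s'$, we write $(s,s'] = \{s+1,\dots,s'\}$ and $[s,s'] = \{s,\dots,s'\}$.

\begin{defn}
  A \emph{word} is a sequence $\bI = (I_1,\dots,I_r)$ of $j$-element subsets of $\cH$
  such that, for every label $\eta$, the set $J_\eta = \{\, t \mid \eta \in I_t \,\}$
  is an interval of integers, possibly empty.
  The \emph{weight} of $\bI$ is $\sum_\eta |J_\eta|^2$.
\end{defn}

\begin{prop}\label{prop:rank}
  Let $P$ and $Z$ be vector spaces over a field,
  let a subspace $K_I \subset P$ be given for each $j$-element subset $I \subset \cH$,
  and let $\Phi : P^r \to Z$ be a multilinear map.
  Call a word \emph{null} if $\Phi$ vanishes on $K_{I_1} \times \dots \times K_{I_r}$.
  Assume the following.
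  \begin{enumerate}
  \item[(i)] Some word is not null.
  \item[(ii)] Permutations of $\cH$ take null words to null words.
  \item[(iii)] Every word with $|I_1 \cap \dots \cap I_r| \geq a$ is null.
  \item[(iv)] For each $1 \leq t < r$, there are a vector space $E_t$ of dimension at most $n$
    and multilinear maps $\varphi_t : P^t \to E_t$ and $\psi_t : E_t \times P^{r-t} \to Z$ such that
    \[
    \Phi(v_1,\dots,v_r) = \psi_t(\varphi_t(v_1,\dots,v_t), v_{t+1},\dots,v_r).
    \]
  \end{enumerate}
  Then $n \geq 2^{(j-a+1)/2}$.
\end{prop}

Condition (iv) is the rank condition used by N.~Nisan \cite{Nisan} for algebraic branching programs.
For related lower bounds on polynomials in determinantal ideals, see \cite{AF}.
To prove the proposition, we must find one position $t$ at which many independent vectors appear,
with no control on the length $r$.

\subsection{Crossing pairs}

We say that a pair of labels $(\alpha,\beta)$ of a word \emph{crosses at $t$} if
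\[
J_\alpha = (a_1,a_2], \quad J_\beta = (b_1,b_2]
\quad \text{with} \quad a_1 < b_1 \leq t \leq a_2 < b_2 .
\]
In this case, let us exchange $\alpha$ and $\beta$ in $I_{t+1},\dots,I_r$ only.
The two intervals become $(a_1,b_2]$ and $(b_1,a_2]$, and no other interval changes.
Thus we get a word again, and the weight increases by
\begin{equation}\label{eq:gain}
  2(b_1-a_1)(b_2-a_2) > 0 .
\end{equation}

\begin{lem}\label{lem:cross}
  Let $\bI$ be a word with $b := j - |I_1 \cap \dots \cap I_r| > 0$.
  Then, for some $t \in [1,r-1]$, there are at least $b/2$ mutually disjoint pairs of labels which cross at $t$.
\end{lem}

\begin{proof}
  Write $\bI$ as an array with $j$ rows whose $t$-th column lists $I_t$,
  in such a way that a label belonging to two consecutive columns stays in its row.
  Then each label occurs in at most one row.
  We say that a row \emph{changes at} $s \in [1,r-1]$ if its entries in the columns $s$ and $s+1$ differ.
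  Exactly $b$ rows change somewhere, so it suffices to prove the following claim.

  \smallskip
  \emph{Let $\mathcal{R}$ be a set of rows, each of which changes somewhere in $[s_0,s_1] \subset [1,r-1]$.
    Then, for some $t \in [s_0,s_1]$, the rows of $\mathcal{R}$ contain
    at least $|\mathcal{R}|/2$ mutually disjoint pairs which cross at $t$.}
  \smallskip

  We use induction on $|\mathcal{R}|$, the empty case being trivial.
  For non-empty $\mathcal{R}$, we shrink $[s_0,s_1]$ so that it is minimal with the stated property.
  If $s_0 = s_1$, we take $t = s_0$.
  In each row of $\mathcal{R}$, the entries in the columns $t$ and $t+1$ form a pair crossing at $t$.

  Suppose $s_0 < s_1$.
  By minimality, $\mathcal{R}$ contains a row $R_0$ whose only change in $[s_0,s_1]$ is at $s_0$,
  and a row $R_1$ whose only change in $[s_0,s_1]$ is at $s_1$.
  Let $\beta$ be the entry of $R_0$ in the column $s_0+1$, and let $\alpha$ be the entry of $R_1$ in the column $s_1$.
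  Then $J_\alpha = (a_1,s_1]$ with $a_1 < s_0$, and $J_\beta = (s_0,b_2]$ with $b_2 > s_1$.
  Hence $(\alpha,\beta)$ crosses at \emph{every} $t \in [s_0,s_1]$.
  We add this pair to those given by the induction hypothesis for $\mathcal{R} \setminus \{R_0,R_1\}$.
\end{proof}

\subsection{Independent vectors from an extremal word}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
  Weights are integers bounded by $jr^2$.
  By (i), we can choose a word $\bI$ of maximal weight among the non-null words.
  By (iii) and Lemma~\ref{lem:cross}, there is $t \in [1,r-1]$
  with $h \geq (j-a+1)/2$ mutually disjoint pairs crossing at $t$.
  The transpositions of these pairs generate a group $G \simeq (\mathbb{Z}/2)^h$ of permutations of $\cH$.

  For $1 \neq g \in G$, the sequence $(I_1,\dots,I_t,gI_{t+1},\dots,gI_r)$ is a word.
  By \eqref{eq:gain}, its weight is larger than that of $\bI$, and so it is null.
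  It follows from (ii) that, for $g,g' \in G$, the word
  \[
  (gI_1,\dots,gI_t,\ g'I_{t+1},\dots,g'I_r)
  \]
  is null if and only if $g \neq g'$.

  For each $g \in G$, choose $v^g_s \in K_{gI_s}$ $(1 \leq s \leq r)$ with $\Phi(v_1^g,\dots,v_r^g) \neq 0$,
  and set $e_g = \varphi_t(v^g_1,\dots,v^g_t) \in E_t$.
  The linear map $\psi_t(-,v^{g}_{t+1},\dots,v^{g}_r)$ is non-zero on $e_g$
  and zero on $e_{g'}$ for all $g' \neq g$.
  Hence the vectors $e_g$ are linearly independent, and $2^h \leq \dim E_t \leq n$.
\end{proof}

\section{Linear subvarieties containing the chains}

In this section, we prove the following refinement of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:refined}
  Let $n \leq m \leq m' < N$ be integers with $m'-m+1 > 2\log_2 n$.
  Then there is a rational map $\Lambda : X \dashrightarrow \Gr(d,\PN)$ for some $d \geq 0$
  which is constant on a general $m$-th contact locus and satisfies
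  \[
  S_m(x) \subset \Lambda(x) \subset X \cap S_{m'}(x)
  \]
  for general $x \in X$.
\end{thm}

Let us first deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:connected}]
  Theorem~\ref{thm:main} follows from the case $m' = N-1$.
  In the situation of the corollary, suppose $n < 2^{(N-m)/2}$.
  Then Theorem~\ref{thm:main} applies, and $\Lambda$ takes the same value at two general points.
  So $\Lambda$ is constant, and $x \in \Lambda(x) \subset X$ shows that $X$ is linear, a contradiction.
\end{proof}

Until the end of the proof of Theorem~\ref{thm:refined}, we set
\[
j = N-m, \qquad a = N-m', \qquad P = P_j .
\]
Then $1 \leq a \leq j$ and $P \subset P_a$, and the hypothesis reads
\begin{equation}\label{eq:hyp}
  n < 2^{(j-a+1)/2} .
\end{equation}

\subsection{Vanishing of the obstructions}

We define subspaces of $F'^{\,n}$ by $W_0 = 0$, $W_1 = P$, and
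\[
W_{t+1} = W_t + \langle\, \partial_p u,\ \partial_u p \mid p \in P,\ u \in W_t \,\rangle
\qquad (t \geq 1).
\]
Let $W$ be their union.
The operation $u \mapsto \partial_p u$ follows the chains,
and the operation $u \mapsto \partial_u p$ will serve to show that their span lies in $X$.
In both operations one argument belongs to $P$.
This is what gives the factorization (iv) of Proposition~\ref{prop:rank}.

\begin{prop}\label{prop:W}
  We have $\II(P,W) = 0$ and $W \subset P_a$.
\end{prop}

\begin{proof}
  Set $E_t = W_t/W_{t-1}$, so that $E_1 = P$ and $\dim E_t \leq n$.
  For $\lambda \in F'$, $p \in P$ and $u \in W_t$ with $t \geq 1$, the vectors
  \[
  \partial_p(\lambda u) - \lambda\,\partial_p u = (\partial_p \lambda)u,
  \qquad
  \partial_u(\lambda p) - \lambda\,\partial_u p = (\partial_u \lambda)p
  \]
  belong to $W_t$.
  Hence both operations $(u,p) \mapsto \partial_p u$ and $(u,p) \mapsto \partial_u p$
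  induce $F'$-bilinear maps $E_t \times P \to E_{t+1}$, and their images together span $E_{t+1}$.

  Let $\theta_2, \theta_3, \dots$ be a sequence in which each term is one of the two operations.
  For $v_1,v_2,\dots \in P$, define
  \[
  \mu_1(v_1) = v_1, \qquad
  \mu_t(v_1,\dots,v_t) = \theta_t\bigl(\mu_{t-1}(v_1,\dots,v_{t-1}),\, v_t\bigr) \in W_t .
  \]
  The class $\varphi_t$ of $\mu_t$ in $E_t$ is $F'$-multilinear in $v_1,\dots,v_t$.
  For $s > t$, the class $\varphi_s$ is a multilinear function of $\varphi_t, v_{t+1},\dots,v_s$.
  As the operations and the vectors vary, the values of $\varphi_t$ span $E_t$.
  Furthermore, by Lemma~\ref{lem:kernel},
  \begin{equation}\label{eq:common}
    v_1,\dots,v_t \in P \cap K_A \ \Longrightarrow\ \mu_t(v_1,\dots,v_t) \in K_A
  \end{equation}
  for every non-empty finite $A \subset \cH$.

  \smallskip
  \emph{Step 1.}
  Suppose $\II(P,W) \neq 0$, and take the least $s \geq 1$ with $\II(P,W_s) \neq 0$.
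  Then $\II$ induces a non-zero bilinear map on $E_s \times P$.
  Hence, for a suitable choice of the operations,
  \[
  \Phi(v_1,\dots,v_{s+1}) = \II\bigl(\mu_s(v_1,\dots,v_s),\, v_{s+1}\bigr)
  \]
  is a non-zero multilinear map $P^{s+1} \to F'^{\,c}$.
  We check the conditions of Proposition~\ref{prop:rank} with $r = s+1$ and with $1$ in place of $a$.

  Condition (iv) has just been explained.
  Condition (ii) holds because $\Phi$ commutes with the automorphisms induced by permutations of labels.
  For (i), we start from arguments on which $\Phi$ is non-zero.
  Using multilinearity and \eqref{eq:avoid}, we replace them one after another
  by vectors $v_t \in K_{I_t}$ with $I_t$ disjoint from $I_1,\dots,I_{t-1}$, keeping $\Phi$ non-zero.
  A sequence of mutually disjoint sets is a word, so (i) holds.
  Finally, if a label $\eta$ belongs to all $I_t$ and $v_t \in K_{I_t}$,
  then $\mu_s(v_1,\dots,v_s)$ and $v_{s+1}$ lie in $K_{\{\eta\}}$ by \eqref{eq:common}.
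  So $\Phi$ vanishes by Lemma~\ref{lem:kernel}, which is (iii).

  We obtain $n \geq 2^{j/2}$, contradicting \eqref{eq:hyp}.

  \smallskip
  \emph{Step 2.}
  Suppose $W \not\subset P_a$, and take the least $r$ with $W_r \not\subset P_a$.
  For a suitable choice of the operations, the class of $\mu_r$
  is a non-zero multilinear map $P^r \to F'^{\,n}/P_a$.
  It satisfies (i), (ii) and (iv) as in Step~1.
  If all $I_t$ contain an $a$-element set $A$, then $\mu_r$ takes its values on
  $K_{I_1} \times \dots \times K_{I_r}$ in $K_A \subset P_a$ by \eqref{eq:common}, so (iii) holds.
  Proposition~\ref{prop:rank} gives $n \geq 2^{(j-a+1)/2}$, again contradicting \eqref{eq:hyp}.
\end{proof}

\subsection{Construction of the linear subvarieties}

The subspaces $P$, $W$ and $P_a$ are stable under all permutations of labels, and hence are defined over $F$.
From now on we regard them as subspaces of $F^n$.
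By the definition of $W$, Proposition~\ref{prop:W} and \eqref{eq:gauss}, we have
\begin{equation}\label{eq:stable}
  \partial_p \wt{u} \in \wt{W}, \qquad \partial_u \wt{p} \in \wt{W}, \qquad [u,p] \in W
  \qquad (p \in P,\ u \in W).
\end{equation}
We set
\[
L = \{\, v \in W \mid \partial_u \wt{v} \in \wt{W} \text{ for all } u \in W \,\}.
\]
By the Leibniz rule, $L$ is an $F$-subspace of $W$.
By \eqref{eq:gauss}, the condition $\partial_u \wt{v} \in \wt{W}$ means
that $\partial_u v \in W$ and $\II(u,v) = 0$.

\begin{lem}\label{lem:parallel}
  We have $P \subset L$, and $\partial_p \wt{L} \subset \wt{L}$ for all $p \in P$.
\end{lem}

\begin{proof}
  The first assertion is part of \eqref{eq:stable}.
  Let $v \in L$ and $p \in P$.
  By \eqref{eq:stable}, $\partial_p \wt{v} = \wt{v'}$ for some $v' \in W$.
  For $u \in W$, we have
  \[
  \partial_u \wt{v'} = \partial_p(\partial_u \wt{v}) + \partial_{[u,p]} \wt{v} .
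  \]
  Both terms lie in $\wt{W}$, by $v \in L$ and \eqref{eq:stable}.
  Hence $v' \in L$.
\end{proof}

The next lemma integrates a family of osculating lines.
For a result in the same spirit, see J.~M.~Landsberg \cite{Landsberg}.

\begin{lem}\label{lem:line}
  Let $v \in L$, and let $\phi$ be a polynomial in $N$ variables over $k$ vanishing on the affine part of $X$.
  Then $\phi(\bx + \tau\wt{v}) = 0$ in the polynomial ring $F[\tau]$.
\end{lem}

\begin{proof}
  The map $R(u) = \partial_u v$ is an $F$-linear endomorphism of $W$,
  and $\partial_u \wt{v} = \wt{R(u)}$ holds for $u \in W$.
  Put $u_i = (-R)^i(v) \in W$ for $i \geq 0$, and consider the derivation
  \[
  D = \frac{\partial}{\partial \tau} - \sum_{i \geq 0} \tau^i \partial_{u_i}
  \]
  of $F[[\tau]]$, where $\partial_{u_i}$ acts on the coefficients. Then
  \[
  D(\bx + \tau\wt{v}) = \wt{v} - \sum_{i \geq 0} \tau^i \bigl(\wt{u_i} - \tau\,\wt{u_{i+1}}\bigr) = 0 .
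  \]
  Hence $D$ kills $\phi(\bx + \tau\wt{v})$.
  Suppose that this polynomial is non-zero, with lowest term $\lambda \tau^e$.
  Since $\phi(\bx) = 0$, we have $e \geq 1$.
  The coefficient of $\tau^{e-1}$ in its image under $D$ is then $e\lambda \neq 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
  Let $d = \dim_F L$, and let $\widehat{\Lambda} \subset F^{N+1}$ be the span of
  $(1,\bx)$ and the vectors $(0,\wt{v})$ with $v \in L$.
  It defines a rational map $\Lambda : X \dashrightarrow \Gr(d,\PN)$ with
  \[
  \Lambda(x) = \overline{x + \wt{L}(x)} .
  \]
  Since $P \subset L \subset W \subset P_a$, we have $S_m(x) \subset \Lambda(x) \subset S_{m'}(x)$ by \eqref{eq:span}.

  Fix a basis $v_1,\dots,v_d$ of $L$, and a dense open subset of the affine part of $X$
  on which the $\wt{v_i}$ are regular and independent.
  Applying Lemma~\ref{lem:line} to all $k$-linear combinations of the $v_i$,
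  we find that $\Lambda(x) \subset X$ for every $x$ in this open subset.

  Finally, let $p \in P$.
  By Lemma~\ref{lem:parallel}, the subspace $\widehat{\Lambda}$ is stable under $\partial_p$.
  If we apply $\partial_p$ to a vector of its reduced row echelon basis,
  we get a vector of $\widehat{\Lambda}$ with zero entries in all pivot columns, that is, zero.
  Thus $\partial_p$ kills the affine coordinates of the map $\Lambda$.
  As noted after \eqref{eq:span}, it follows that $\Lambda$ is constant on a general $m$-th contact locus.
\end{proof}

\begin{cor}\label{cor:scroll}
  In Theorem~\ref{thm:refined}, assume in addition that $S_m(x) = S_{m'}(x)$ for general $x$.
  Then the linear varieties $S_m(x)$ are the closures of the general fibers of $\Lambda$.
\end{cor}

\begin{proof}
  In this case $L = P$.
  The differential of $\Lambda$ kills $P$, so the general fiber through $x$ has dimension at least $d$.
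  This fiber is contained in the $d$-plane $\Lambda(x) = S_m(x)$.
\end{proof}

In general, $\Lambda(x)$ has to be much larger than $S_m(x)$, as the following example shows.

\begin{ex}
  Let $c \geq 3$.
  Take as the variables $z$ a scalar $s$, two column vectors $y, y' \in k^c$
  and a skew-symmetric $c \times c$ matrix $B$.
  Let $X$ be the closure of the graph of
  \[
  f = (s - \tp y\, y')\,y + B y' .
  \]
  Then $n = \binom{c}{2} + 2c + 1$ and $N = n+c$, so Theorem~\ref{thm:main} applies to $m = n+1$ for large $c$.
  Consider the $(n+1)$-plane given by the hyperplane $A = e^{\perp} \subset k^c$.
  Differentiating the gradient of $\eta \cdot f$, we see that the common kernel of the $q_\eta$, $\eta \in A$,
  is spanned by the vector
  \[
  \dot{y} = e, \qquad \dot{B} = y\,\tp e - e\,\tp y, \qquad \dot{y}' = 0, \qquad \dot{s} = \tp e\, y' .
  \]
  Hence $\dim S_{n+1}(x) = c$.
  The brackets of these vector fields span all directions of $B$.
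  So the chains fill the subvariety on which $y'$ and $s - \tp y\, y'$ are constant.
  It is a linear variety of dimension $\binom{c+1}{2}$.
\end{ex}

\section{Varieties whose contact loci span the tangent space}

We begin with the examples which show the sharpness of our results.

\begin{ex}\label{ex:wedge}
  Let $j \geq 2$ be even and let $U$ be a vector space of dimension $2j+1$.
  Let $X \subset \PN$ be the closure of
  \[
  \{\, (\alpha,\ \alpha \wedge \alpha) \mid \alpha \in \ext^j U \,\} \subset \ext^j U \times \ext^{2j} U .
  \]
  Then $n = \binom{2j+1}{j}$, $N = n+2j+1$, and $\II(\alpha,\beta) = 2\,\alpha \wedge \beta \neq 0$.
  We identify the dual of $\ext^{2j}U$ with $U$ by a volume form.
  The kernel of $q_u$ for $u \in U$ consists of the $\alpha$ with $u \wedge \alpha = 0$.
  So the common kernel for independent $u_1,\dots,u_j$ is spanned by $u_1 \wedge \dots \wedge u_j$.

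  Thus, for $m = N-j$, the general contact loci are the lines
  parametrized by $\alpha + \tau\, u_1 \wedge \dots \wedge u_j$.
  General decomposable vectors span $\ext^j U$.
  Hence $S_m(x) = \TT_xX$, and two general points of $X$ are joined by a chain of general $m$-th contact loci.
  For $j = 2$, this is the usual parametrization of the spinor tenfold in $\PP^{15}$.
\end{ex}

\begin{rem}
  For odd $j$, the graph of $(\alpha,\beta) \mapsto \alpha \wedge \beta$ on $\ext^j U \times \ext^j U$
  gives a variety with the same two properties and with $n = 2\binom{2j+1}{j}$.
\end{rem}

The first step of the following proof is a linear algebra version
of the set-pair method of B.~Bollob\'as \cite{Bollobas}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
  \emph{Step 1.}
  By assumption, $P_j = F'^{\,n}$ and $\II \neq 0$.
  Hence $\II(K_I,K_J) \neq 0$ for some $j$-element sets $I$ and $J$,
  and these are disjoint by Lemma~\ref{lem:kernel}.
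  The subspaces $K_I$ and $K_J$ are defined over the field generated over $F$ by the labels in $I \cup J$.
  The entries of any other label $\eta$ are algebraically independent over this field,
  so $q_\eta(K_I,K_J) \neq 0$.

  Fix $\Sigma \subset \cH$ with $|\Sigma| = 2j+1$.
  By symmetry and Lemma~\ref{lem:kernel}, for $\eta \in \Sigma$ and $j$-element subsets $I,J \subset \Sigma$, we have
  \begin{equation}\label{eq:partition}
    q_\eta(K_I,K_J) \neq 0 \iff \Sigma = I \sqcup J \sqcup \{\eta\} .
  \end{equation}
  Given $I$, choose $J$ and $\eta$ completing it to such a partition.
  Then $q_\eta(-,K_J)$ is non-zero on $K_I$ and zero on $K_{I'}$ for all other $j$-element subsets $I' \subset \Sigma$.
  So there is a vector
  \[
  v_I \in K_I \setminus \sum_{I' \neq I} K_{I'} .
  \]
  These $\binom{2j+1}{j}$ vectors are linearly independent, which proves the inequality.

  \smallskip
  \emph{Step 2.}
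  Assume that equality holds, so that the $v_I$ form a basis.
  For each $J$, the proper subspace $\sum_{I \neq J} K_I$ is the hyperplane spanned by the $v_I$ with $I \neq J$.
  Intersecting these hyperplanes, we see that $K_I$ is the line spanned by $v_I$.
  By \eqref{eq:partition}, the forms $q_\eta$, $\eta \in \Sigma$, are linearly independent, and so $c \geq 2j+1$.

  Taking the common kernel now defines a rational map over $F$
  from the Grassmannian of $j$-dimensional subspaces of $F^c$ to $\PP^{n-1}$.
  We show that it has degree one on a generic line.
  Take $I_0 \subset \Sigma$ with $|I_0| = j-1$ and distinct $\eta,\eta' \in \Sigma \setminus I_0$. Put
  \[
  v = v_{I_0 \cup \{\eta\}}, \qquad v' = v_{I_0 \cup \{\eta'\}}, \qquad
  J = \Sigma \setminus (I_0 \cup \{\eta,\eta'\}) .
  \]
  By \eqref{eq:partition}, each of the linear forms $q_{\eta'}(v,-)$ and $q_\eta(v',-)$
  is non-zero on $v_J$ and zero on all other basis vectors.
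  After rescaling $v'$, their sum is zero.
  Then $\lambda v + \lambda' v'$ lies in the kernel of $q_{\lambda\eta + \lambda'\eta'}$
  and of the forms given by $I_0$, for all $\lambda,\lambda'$.
  This proves the assertion on the degree.

  The Picard group of the Grassmannian is generated by the Pl\"ucker bundle,
  and a generic line avoids the indeterminacy locus.
  Hence our map is induced by an $F$-linear map $\kappa : \ext^j F^c \to F^n$.
  In other words, $K_I$ is spanned by the image under $\kappa$ of the exterior product of the labels in $I$.

  \smallskip
  \emph{Step 3.}
  Consider the multilinear form on $F^c$ given by
  \[
  \omega(\xi_0,\xi_1,\dots,\xi_{2j})
  = q_{\xi_0}\bigl(\kappa(\xi_1 \wedge \dots \wedge \xi_j),\ \kappa(\xi_{j+1} \wedge \dots \wedge \xi_{2j})\bigr).
  \]
  By \eqref{eq:partition}, it is non-zero, and it vanishes if two arguments coincide.
  Indeed, it suffices to check these facts when the arguments are labels.
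  So $\omega$ is alternating.

  Let $Z = \{\, \xi \in F^c \mid q_\xi = 0 \,\}$.
  Since the $v_I$ form a basis, $q_\xi$ is determined by the $2j+1$ values of $\omega(\xi,-)$
  on the $2j$-element subsets of $\Sigma$.
  Hence $Z$ has codimension at most $2j+1$.
  On the other hand, $\omega$ descends to a non-zero alternating form of degree $2j+1$ on $F^c/Z$.
  Therefore a complement $U$ of $Z$ has dimension $2j+1$, and $\omega$ is a volume form on $U$.

  For $u \in U$ and $\alpha,\beta \in \ext^j U$, we have
  \[
  q_u(\kappa(\alpha),\kappa(\beta)) = \omega(u \wedge \alpha \wedge \beta).
  \]
  So $\kappa$ is injective on $\ext^j U$, and it identifies $\ext^j U$ with $F^n$ by dimension.
  The values of $\II$ span the annihilator of $Z$, which is $U^{\vee} \simeq \ext^{2j}U$.
  Under these identifications, $\II$ is the exterior product.
  Since $\II$ is symmetric, $j$ is even.
  Specializing to a general point of $X$, we obtain the stated description.
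  The last assertion of the theorem is Example~\ref{ex:wedge}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF}
R.~Andrews and M.~A.~Forbes,
\emph{Ideals, determinants, and straightening: proving and using lower bounds for polynomial ideals},
Proceedings of the 54th Annual ACM Symposium on Theory of Computing (2022), 389--402.

\bibitem{BFS}
M.~C.~Beltrametti, M.~L.~Fania and A.~J.~Sommese,
\emph{On the discriminant variety of a projective manifold},
Forum Math. \textbf{4} (1992), 529--547.

\bibitem{Bollobas}
B.~Bollob\'as,
\emph{On generalized graphs},
Acta Math. Acad. Sci. Hungar. \textbf{16} (1965), 447--452.

\bibitem{Ein}
L.~Ein,
\emph{Varieties with small dual varieties, I},
Invent. Math. \textbf{86} (1986), 63--74.

\bibitem{Fedorov}
T.~Fedorov,
\emph{On smooth projective varieties with positive duality defect},
arXiv:2611.34498.

\bibitem{FI}
K.~Furukawa and A.~Ito,
\emph{On separable higher Gauss maps},
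arXiv:1702.06010.

\bibitem{GH}
P.~Griffiths and J.~Harris,
\emph{Algebraic geometry and local differential geometry},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 355--452.

\bibitem{KP}
S.~L.~Kleiman and R.~Piene,
\emph{On the inseparability of the Gauss map},
Enumerative algebraic geometry (Copenhagen, 1989), Contemp. Math. \textbf{123}, Amer. Math. Soc., 1991, 107--129.

\bibitem{Landsberg}
J.~M.~Landsberg,
\emph{Is a linear space contained in a submanifold? On the number of derivatives needed to tell},
J. Reine Angew. Math. \textbf{508} (1999), 53--60.

\bibitem{Nisan}
N.~Nisan,
\emph{Lower bounds for non-commutative computation},
Proceedings of the 23rd Annual ACM Symposium on Theory of Computing (1991), 410--418.

\bibitem{Zak}
F.~L.~Zak,
\emph{Tangents and secants of algebraic varieties},
Transl. Math. Monogr. \textbf{127}, Amer. Math. Soc., 1993.

\end{thebibliography}

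\end{document}
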